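\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\title{The exact uniqueness classes\\ for the discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of the discrete nonlinear Schr\"odinger equation on $\Z^d$ with nonlinearity $\pm|u|^{2\sigma}u$, $\sigma\ge 1/2$, are unique in the class $|u_x|\le Ch(|x|)$, with $h$ nondecreasing, if and only if $\int^\infty h^{-\sigma}=\infty$. In particular, the cubic equation is uniquely solvable for data of linear growth, while for any larger power there is a datum with a continuum of solutions of that growth.
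\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the {\it discrete nonlinear Schr\"odinger equation}
\begin{equation}\label{dnls}
\left\{
\begin{array}{ll}
i\,\dot u_x+(Ju)_x=\mu\,|u_x|^{2\sigma}u_x &\textrm{in } \Z^d\times[0,T],\\[4pt]
u=u^0&\textrm{in } \Z^d\times\{0\},
\end{array}
\right.
\end{equation}
with data that are unbounded at infinity. Here $\mu=\pm1$, $\sigma>0$, and $J$ is a hopping matrix of finite range. The main example is the discrete Laplacian $(\Delta u)_x=\sum_{|y-x|=1}(u_y-u_x)$. Unbounded data cannot be avoided in the statistical mechanics of \eqref{dnls}, and the natural phase space there consists of the sequences of polynomial growth. Every such datum has a global solution of polynomial growth. We ask whether this solution is unique, and, if not, at which rate of growth uniqueness is lost.

\smallskip

\noindent{\bf (a) Known results for related equations.}
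For the heat equation the corresponding question has a complete answer. After Tikhonov's example \cite{Ti}, T\"acklind \cite{Ta} showed that, for $h$ nondecreasing, the bound $|u|\le e^{|x|h(|x|)}$ defines a uniqueness class exactly when $\int^\infty dr/h(r)=\infty$. See \cite{Gr} for the version on manifolds.

The dynamics of infinite anharmonic lattices was constructed by Lanford, Lebowitz and Lieb \cite{LLL}. Their uniqueness theorem needs stronger growth restrictions than their existence theorem; see \cite{BM} for later developments. The standard example of non-uniqueness, recalled in \cite{BM}, resembles Tikhonov's. One starts from the zero datum, prescribes the motion of one site, and solves for the other sites recursively, with no control of their growth.

\smallskip

\noindent{\bf (b) Known results for problem \eqref{dnls}.}
For data in $\ell^2(\Z^d)$, global well-posedness follows from the conservation of mass. Dodson, Soffer and Spencer \cite{DSS} studied the cubic equation on $\Z$ with bounded data, and obtained bounds that are polynomial in time. The work closest to ours is that of Vuoksenmaa \cite{Vu}, on the cubic equation with finite range hopping on $\Z^d$. There, solutions are constructed for a class of exponentially bounded data, which includes all data of polynomial growth. Uniqueness is proved when
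\begin{equation}\label{half}
|u^0_x|\le C(1+|x|)^{1/2}.
\end{equation}
This exponent corresponds to the Lipschitz constant of the nonlinearity, which is of order $a^2$ at amplitude $a$. To our knowledge, uniqueness has remained undecided for every exponent larger than $1/2$. Examples of Tikhonov type cannot decide it, since the only exponentially bounded solution with zero datum is zero (see Proposition \ref{prop-ex}).

\smallskip

\noindent{\bf (c) Outline of our results.}
The precise statements are Theorems \ref{teo1} and \ref{teo2}. For $J=\Delta$ and $\sigma\ge1/2$, in every dimension and for both signs of $\mu$, the bound $|u_x(t)|\le Ch(|x|)$ defines a uniqueness class if and only if
\begin{equation}\label{div}
\int_0^\infty\frac{dr}{h(r)^\sigma}=\infty .
\end{equation}
The function $h$ is only assumed to be nondecreasing. Thus the exponent $1/2$ in \eqref{half} can be replaced by $1$ and by no larger number, and the equation does not determine a flow on the sequences of polynomial growth.

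The proof of uniqueness is short. The nonlinearity rotates $u_x$ without changing its modulus. By estimating the difference of the moduli separately, we find that perturbations travel at speed of order at most $a^\sigma$, the speed of sound, instead of $a^{2\sigma}$. We then add up travel times, in the spirit of \cite{Ta,Gr}.

Most of the paper concerns the converse. If \eqref{div} fails, sound would have time to arrive from infinity. However, regions of very different amplitudes oscillate at very different frequencies and hardly interact, so a signal has to be amplified again and again. We divide the half-line into blocks on which the amplitude is nearly constant, and let it grow geometrically from one block to the next. Each block behaves like a chain of rotors, which we balance in an equilibrium with a single inverted bond. When one block falls, it slightly shifts the frequency at the end of the preceding block. This disturbance crosses that block as a sound wave and makes its inverted bond fall in turn. The total time of the cascade is finite when \eqref{div} fails.

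The tools are classical: averaging by Lie transforms (see \cite{AKN}), the Lyapunov--Perron integral equation, and an integral of Melnikov type \cite{Me}. Chains of unstable states go back to Arnold \cite{Ar}, and were used for the Schr\"odinger equation on the torus in \cite{CKSTT} to transfer energy over long times. Here infinitely many of them fall in an arbitrarily short time.

\medskip

Section \ref{mfr} contains the definitions and the statements. Existence and uniqueness are proved in Section \ref{up}, and non-uniqueness in Section \ref{np}.

\section{Mathematical framework and results}\label{mfr}

We write $(Ju)_x=\sum_yJ_{xy}u_y$. The standing assumptions on $J$ and on the growth function $h$ are
\[
\|J\|:=\sup_x\sum_y|J_{xy}|<\infty,\qquad J_{xy}=0\ \textrm{ if } |x-y|>\ell,\ \textrm{ for some }\ell\ge1; \leqno(H_0)
\]
\[
h:[0,\infty)\to[1,\infty)\ \textrm{ is nondecreasing}. \leqno(H_1)
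\]

\begin{definition}
A {\em solution} to problem \eqref{dnls} is a family of functions $u_x\in C^1([0,T];\mathbb C)$ that satisfies \eqref{dnls} pointwise. It belongs to $\cK_h$ if, for some $C>0$,
\[
|u_x(t)|\le C\,h(|x|)\quad\textrm{for all } x\in\Z^d,\ t\in[0,T].
\]
It is {\em exponentially bounded} if this holds with $h(r)=e^{Cr}$ for some $C$. For a global solution these bounds are required on every $[0,T]$, with $C$ depending on $T$.
\end{definition}

\subsection{Uniqueness: results}

We first record an existence statement, which is essentially known (compare \cite{LLL,Vu}).

\begin{proposition}\label{prop-ex}
Assume $(H_0)$ and $|u^0_x|\le Ce^{C|x|}$. Then problem \eqref{dnls} has a global exponentially bounded solution. Every exponentially bounded solution satisfies
\begin{equation}\label{apriori}
|u_x(t)|\le\sum_{j=0}^\infty\frac{(\|J\|t)^j}{j!}\max_{|y-x|\le j\ell}|u^0_y| .
\end{equation}
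\end{proposition}

\begin{theorem}\label{teo1}
Assume $(H_0)$, $(H_1)$, $\sigma\ge1/2$ and \eqref{div}. Then two solutions to problem \eqref{dnls} that belong to $\cK_h$ and have the same datum coincide.
\end{theorem}

By \eqref{apriori}, the growth condition can be moved from the solution to the datum.

\begin{corollary}\label{cor1}
In addition to the assumptions of Theorem \ref{teo1}, let $h(r)\le Ce^{Cr}$. If $|u^0_x|\le Ch(|x|)$, then problem \eqref{dnls} has exactly one global exponentially bounded solution.
\end{corollary}

\subsection{Non-uniqueness: results}

\begin{theorem}\label{teo2}
Let $J=\Delta$, $d\ge1$, $\mu=\pm1$ and $\sigma>0$. Assume $(H_1)$ and
\begin{equation}\label{conv}
\int_0^\infty\frac{dr}{h(r)^\sigma}<\infty .
\end{equation}
Then there are $T>0$ and a datum $u^0$ for which problem \eqref{dnls} has a continuum of solutions in $\cK_h$. Two of them are distinct on $[0,\varepsilon]$ for every $\varepsilon\in(0,T]$. Each of them is a pointwise limit of spatially periodic solutions.
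\end{theorem}

The last assertion shows that uniqueness is not restored by admitting only limits of finite periodic systems. For powers we obtain the following.

\begin{corollary}\label{cor2}
Let $J=\Delta$, $\sigma\ge1/2$ and $h(r)=(1+r)^p$ with $p\ge0$.
\begin{itemize}
\item[(i)] If $p\le1/\sigma$, every datum with $|u^0_x|\le Ch(|x|)$ has exactly one global solution in $\cK_h$.
\item[(ii)] If $p>1/\sigma$, some such datum has a continuum of global solutions in $\cK_h$.
\end{itemize}
\end{corollary}

Indeed, \eqref{apriori} preserves the growth $(1+|x|)^p$. So (i) follows from Corollary \ref{cor1}, and in (ii) the solutions of Theorem \ref{teo2} can be continued past $T$ by Proposition \ref{prop-ex}.

\begin{remark}
{\rm For the cubic equation, uniqueness holds for growth $|x|\log|x|$ and fails for growth $|x|(\log|x|)^{1+\varepsilon}$. For $0<\sigma<1/2$ we prove only that \eqref{div} is necessary.}
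\end{remark}

\section{Uniqueness: proofs}\label{up}

If $i\dot z=V(t)z+f(t)$ with $V$ real, an integrating factor gives
\begin{equation}\label{kato}
|z(t)|\le|z(0)|+\int_0^t|f(s)|\,ds .
\end{equation}

\subsection{Proof of Proposition \ref{prop-ex}}

By \eqref{kato}, every solution satisfies
\[
|u_x(t)|\le|u^0_x|+\|J\|\int_0^t\max_{|y-x|\le\ell}|u_y(s)|\,ds .
\]
We iterate this $n$ times. For an exponentially bounded solution the remainder is at most $Ce^{C(|x|+n\ell)}(\|J\|t)^n/n!$, which tends to zero. This proves \eqref{apriori}.

The same bound holds for the equation restricted to a finite box, with $u=0$ outside. These finite systems therefore have global solutions, which at each site are bounded and Lipschitz on bounded time intervals, uniformly in the box. The Arzel\`a--Ascoli theorem and a diagonal argument give a solution on $\Z^d$ satisfying \eqref{apriori}, and this solution is exponentially bounded. \hfill$\square$

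\subsection{Proof of Theorem \ref{teo1}}

Let $u,\tilde u$ be the two solutions, both bounded by $Ch(|x|)$ with $C\ge1$. For integers $r\ge0$ set
\[
a_r:=Ch(r\ell),\qquad E_r(t):=\max_{|x|\le r\ell}|u_x(t)-\tilde u_x(t)|\le2a_r .
\]
Let $r\ge1$, $|x|\le(r-1)\ell$ and $b_x:=|u_x|^2-|\tilde u_x|^2$. Since $\frac d{dt}|u_x|^2=-2\,{\rm Im}\,\big(\bar u_x(Ju)_x\big)$, we have
\begin{equation}\label{bdot}
|\dot b_x|\le4\|J\|\,a_rE_r .
\end{equation}
The difference of the nonlinear terms is $\mu$ times
\[
\tfrac12\big(|u_x|^{2\sigma}+|\tilde u_x|^{2\sigma}\big)(u_x-\tilde u_x)+\tfrac12\big(|u_x|^{2\sigma}-|\tilde u_x|^{2\sigma}\big)(u_x+\tilde u_x).
\]
The first summand is a real multiple of $u_x-\tilde u_x$. Because $2\sigma\ge1$, the second has modulus at most $\sigma a_r^{2\sigma-1}|b_x|$. Hence \eqref{kato} and \eqref{bdot} yield
\begin{equation}\label{volt}
E_{r-1}(t)\le\|J\|\int_0^tE_r(s)\,ds+4\sigma\|J\|\,a_r^{2\sigma}\int_0^t(t-s)E_r(s)\,ds .
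\end{equation}

Choose $K>0$ with $\|J\|/K+4\sigma\|J\|/K^2\le1/e$, and put $z_r:=Ka_r^\sigma$. Fix $n$, and define
\[
t_n:=0,\qquad t_{r-1}:=t_r+\frac{1-\log(a_r/a_{r-1})}{z_r}\quad(1\le r\le n).
\]
We claim that, for $0\le r\le n$,
\begin{equation}\label{barrier}
E_r(t)\le2a_r\,e^{z_r(t-t_r)}\quad\textrm{for all } t\in[0,T].
\end{equation}
This is clear for $r=n$. If it holds for $r$, then \eqref{volt} gives
\[
E_{r-1}(t)\le2a_r\,e^{-1}e^{z_r(t-t_r)}=2a_{r-1}\,e^{z_r(t-t_{r-1})}.
\]
We also have $E_{r-1}\le2a_{r-1}$, and $\min\{1,e^{z_rs}\}\le e^{z_{r-1}s}$ for all $s\in\R$. So \eqref{barrier} holds for $r-1$.

Finally, $\sum_r a_r^{-\sigma}\log(a_r/a_{r-1})\le\int_1^\infty a^{-1-\sigma}da=1/\sigma$. Therefore
\[
t_r\ge\frac1K\Big(\sum_{j=r+1}^na_j^{-\sigma}-\frac1\sigma\Big).
\]
By \eqref{div}, for fixed $r$ the right-hand side tends to infinity with $n$. Then \eqref{barrier} gives $E_r\equiv0$. \hfill$\square$

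\begin{pf}[Proof of Corollary \ref{cor1}]
In \eqref{apriori}, the terms with $j\ell\le|x|$ contribute at most $Ce^{\|J\|t}h(2|x|)$. In the other terms the maximum is at most $Ce^{2Cj\ell}$, so their sum is bounded independently of $x$. Thus all exponentially bounded solutions belong to $\cK_{h(2\,\cdot)}$. The function $h(2\,\cdot)$ satisfies \eqref{div}, so Theorem \ref{teo1} applies.
\end{pf}

\section{Non-uniqueness: proofs}\label{np}

It is enough to consider the equation on the half-line
\begin{equation}\label{halfline}
i\dot u_n=|u_n|^{2\sigma}u_n-u_{n+1}-u_{n-1}\quad(n\ge1),\qquad u_0=0 .
\end{equation}
Indeed, extend a solution to $\Z$ by $u_{-n}=-u_n$. Then $e^{-2it}u_{x_1}$ solves \eqref{dnls} with $J=\Delta$ and $\mu=1$, while $(-1)^{x_1}e^{-2it}\bar u_{x_1}$ solves it with $\mu=-1$.

\subsection{Preliminary results}

\noindent{\bf The blocks.} The construction has two parameters: a ratio $\rho\ge4$, which will depend only on $\sigma$, and a large number $A_1$, which is chosen last. For $k\ge1$ set
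\[
A_k:=\rho^{k-1}A_1,\qquad\omega_k:=\sqrt{2\sigma}\,A_k,\qquad
L_k:=\#\{n\ge1:\ h(n)^\sigma<A_{k+1}\}+\big\lceil\sqrt{A_k}\,\big\rceil .
\]
Divide the positive integers into consecutive blocks $B_1,B_2,\dots$, where $B_k$ has $L_k+1$ sites. Since $h$ is nondecreasing,
\begin{equation}\label{growth}
A_k\le h(n)^\sigma\quad\textrm{for all } n\in B_k,\ k\ge2 .
\end{equation}
Exchanging the order of summation, and using \eqref{conv} and dominated convergence, we get
\begin{equation}\label{sum}
\sum_k\frac{L_k}{A_k}\le2\sum_{n\ge1}\min\Big\{\frac{\rho}{h(n)^\sigma},\frac1{A_1}\Big\}+\frac4{\sqrt{A_1}}\longrightarrow0\quad\textrm{as } A_1\to\infty .
\end{equation}

Until Subsection \ref{last} we work with \eqref{halfline} on the finite chain $B_1\cup\dots\cup B_N$, with $u=0$ outside. Constants $C$, and those implied by $O(\cdot)$, may depend on $\sigma$ and $\rho$. Constants $C_\sigma$ depend only on $\sigma$. Neither depends on $k$, $N$ or $A_1$. The symbol $o(1)$ denotes a quantity that tends to zero as $A_1\to\infty$, uniformly in $k$ and $N$. All statements are made for $A_1$ large. Note that
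\begin{equation}\label{LA}
\sqrt{A_k}\le L_k=o(A_k).
\end{equation}

Write $u_n=\pm\sqrt{I_n}\,e^{-i\theta_n}$, where the sign changes across the first bond of each block and nowhere else. Put $s_{n,n+1}=s_{n+1,n}=-1$ on these bonds, and $s_{n,n+1}=s_{n+1,n}=1$ on all others. The equation becomes $\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$, with
\begin{equation}\label{H}
H=\sum_n\frac{I_n^{\sigma+1}}{\sigma+1}-2\sum_ns_{n,n+1}\sqrt{I_nI_{n+1}}\,\cos(\theta_{n+1}-\theta_n).
\end{equation}
We consider it on the sets
\[
\cD(\vartheta):=\big\{(\theta,I):\ |I_n^\sigma-A_k^2|\le\vartheta A_k^2\ \textrm{ for all } n\in B_k,\ k\le N\big\}.
\]
Along solutions the angles are lifted to $\R$. Let $H_k$ be the sum of the terms of \eqref{H} that involve only sites of $B_k$. Let $n_k$ be the last site of $B_k$, and let $\Gamma_k:=\{n_k-3,\dots,n_k+4\}$.

\medskip

\noindent{\bf The interaction between blocks.} The next lemma averages out the bonds that join different blocks. The main surviving term is given by the function
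\begin{equation}\label{Z}
Z(P,P'):=(\partial_P-\partial_{P'})\,\frac{PP'}{P'^{\,\sigma}-P^\sigma}\qquad(0<P<P').
\end{equation}

\begin{lemma}\label{l-nf}
There is an injective symplectic map $\Phi=\Phi_1\circ\dots\circ\Phi_{N-1}:\cD(1/30)\to\cD(1/20)$, where $\Phi_k$ involves only the sites of $\Gamma_k$ and does not depend on $N$, such that
\[
H\circ\Phi=\sum_{k\le N}H_k+\sum_{k<N}G_k .
\]
The function $G_k$ involves only the sites of $\Gamma_k$. In the variables $P_n=A_k^{-2/\sigma}I_n$ it has the form
\begin{equation}\label{G}
G_k=A_k^{2/\sigma}\Big(A_k^{-2}Z(P_{n_k},P_{n_k+1})+A_k^{-4}(Z^-+Z^+)+A_k^{-6}Z^{\rm r}_k\Big).
\end{equation}
Here $Z^-$ does not depend on the angles of $B_{k+1}$, and $Z^+$ does not depend on the angles of $B_k$. The $C^2$ norms of $Z^\pm$ and $Z^{\rm r}_k$, as functions of $(\theta,P)$, are at most $C$.
\end{lemma}

\begin{pf}
The sets $\Gamma_k$ are disjoint, so we can treat each $k$ separately. With $\epsilon=A_k^{-2}$ we have
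\[
A_k^{-2-2/\sigma}H=H^0+\epsilon(V+V^*).
\]
Here $H^0=\sum P_n^{\sigma+1}/(\sigma+1)$, the term $V^*$ comes from the bond $(n_k,n_k+1)$, and $V$ from the other bonds. The terms that involve only $\Gamma_k$, and their domain, are the same for all $k$. We use the bracket $\{f,g\}=\partial_\theta f\cdot\partial_Pg-\partial_Pf\cdot\partial_\theta g$.

For $j=1,2,3$, let $\cT_j$ be the set of finite sums of terms $f(P)e^{i\nu\cdot\theta}$, with $f$ smooth, such that:
\begin{itemize}
\item only the sites $n_k-j+1,\dots,n_k+j$ are involved;
\item $\nu$ is a sum of $j$ vectors $\pm(e_{n+1}-e_n)$, at least one of which has $n=n_k$.
\end{itemize}
Then $V^*\in\cT_1$. As long as the indices do not exceed $3$,
\[
\{H^0,\cT_j\}\subset\cT_j,\qquad\{V,\cT_j\}\subset\cT_{j+1},\qquad\{\cT_i,\cT_j\}\subset\cT_{i+j}.
\]
Call a term resonant if $\sum_{n>n_k}\nu_n=0$. Since $\sum|\nu_n|\le6$, a non-resonant term satisfies on $\cD(1/20)$
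\[
\Big|\sum_n\nu_nP_n^\sigma\Big|\ge\rho^2\Big(1-\frac6{20}\Big)-6\cdot\frac{21}{20}>1 .
\]
It therefore equals $-\{H^0,\chi\}$, where $\chi=fe^{i\nu\cdot\theta}/(i\sum\nu_nP_n^\sigma)$.

For $j=1,2,3$ in turn, choose in this way a real $\chi_j\in\cT_j$ that cancels the non-resonant terms of order $\epsilon^j$, and compose the Hamiltonian with the time-one flow of $\epsilon^j\chi_j$. By the inclusions above, at each stage the terms of order $\epsilon^i$, $1\le i\le3$, other than $V$, belong to $\cT_i$. Let $\Phi_k$ be the composition of the three flows. It is $O(\epsilon)$-close to the identity and involves only the sites $n_k-2,\dots,n_k+3$. Hence it changes only terms of $H$ that live on $\Gamma_k$. Taylor's formula in $\epsilon$ gives the remainder $\epsilon^4Z_k^{\rm r}$ and its bounds.

It remains to identify the resonant terms. In such a term the bond $(n_k,n_k+1)$ occurs exactly twice in $\nu$, with opposite signs. So there are none of order one. At order three, $\nu=\pm(e_{n+1}-e_n)$ for a bond inside one block, which gives the splitting $Z^-+Z^+$. At order two we get the angular mean of $\{V,\chi_1\}+\frac12\{V^*,\chi_1\}$, and the first bracket has mean zero. Put
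\[
P=P_{n_k},\quad P'=P_{n_k+1},\quad\varphi=\theta_{n_k+1}-\theta_{n_k},\quad g=2\sqrt{PP'},\quad\Omega=P'^{\,\sigma}-P^\sigma,\quad\partial=\partial_{P'}-\partial_P .
\]
Then $V^*=-g\cos\varphi$ and $\chi_1=-(g/\Omega)\sin\varphi$, so that
\[
\{V^*,\chi_1\}=-g\,\partial(g/\Omega)\sin^2\varphi-(g/\Omega)\,\partial g\,\cos^2\varphi .
\]
Half of its mean is $-\frac14\partial(g^2/\Omega)=Z(P,P')$.
\end{pf}

From now on we use the Hamiltonian $H\circ\Phi$. When a block $B_k$ is fixed, we write $A,\omega,L$ for $A_k,\omega_k,L_k$, and number its sites $j=0,\dots,L$. We use the time $\tau=\omega t$ of that block, and a prime denotes $d/d\tau$. Define $y_j$ by
\[
I_j^\sigma=A^2-2+\sum_is_{ij}+\omega\,y_j ,
\]
where, here and in the next formula, $i$ runs over the neighbours of $j$ inside the block. With $r_{ij}=\sqrt{I_i/I_j}$, the equations of motion read
\begin{equation}\label{eqs}
\begin{split}
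\theta_j'&=\frac{A^2-2}{\omega}+y_j-\frac1\omega\sum_is_{ij}\big(r_{ij}\cos(\theta_i-\theta_j)-1\big)+g^\theta_j,\\
y_j'&=\frac{I_j^\sigma}{A^2}\sum_is_{ij}\,r_{ij}\sin(\theta_i-\theta_j)+g^y_j .
\end{split}
\end{equation}
Here $g_j^\theta=\omega^{-1}\partial_{I_j}G$ and $g_j^y=-\sigma\omega^{-2}I_j^{\sigma-1}\partial_{\theta_j}G$, where $G=G_{k-1}+G_k$ and $G_0=G_N=0$. These terms vanish except at the first four and the last four sites.

The set $\cD(1/30)$ is convex in the variables $(\theta,y)$, and $\partial P_n/\partial y_n=O(A^{-1})$ on it. Differentiating \eqref{G} therefore gives the following two facts.
\begin{itemize}
\item[(G1)] The functions $g^\theta_j,g^y_j$ are $O(A^{-3})$. Their first derivatives in the variables $(\theta,y)$ are $O(A^{-4})$.
\item[(G2)] Their first derivatives in the variables of $B_{k+1}$ are $O(A^{-5})$, with one exception. If $y^+$ is the variable $y$ at the first site of $B_{k+1}$, then
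\[
\frac{\partial g^\theta_L}{\partial y^+}=\beta A^{-4}+O\big(A^{-5}(1+|y_L|+|y^+|)\big),\qquad
\beta:=\frac{\rho^{2/\sigma-1}}{\sigma}\,\partial_P\partial_{P'}Z(1,\rho^{2/\sigma}).
\]
\end{itemize}
In (G2) we used that $Z^-+Z^+$ has no mixed derivative in the angles of the two blocks.

The coefficient $\beta$ is a real analytic function of $\rho\in(1,\infty)$. It is not identically zero, because by \eqref{Z}
\begin{equation}\label{beta}
\partial_P\partial_{P'}Z(1,P')\sim-\frac{12}{\sigma\,(P'-1)^4}\quad\textrm{as } P'\downarrow1 .
\end{equation}

On $\cD(1/30)$ the right-hand sides of \eqref{eqs} have Lipschitz constant at most $C_\sigma$ for the maximum norm in $(\theta,y)$. Moreover $|y_j'|\le C_\sigma$, that is, $|dI_j^\sigma/dt|\le C_\sigma A^2$. We can thus fix $T\in(0,1]$, depending only on $\sigma$, such that
\begin{equation}\label{T}
\textrm{every solution starting in $\cD(1/60)$ exists and stays in $\cD(1/40)$ for $0\le t\le T$.}
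\end{equation}
By \eqref{sum} we may assume that $\sum_kL_k/\omega_k\le T$.

\medskip

\noindent{\bf The rotor chain.} Up to a common rotation, the state of the block is described by the vector $w=(w_0,\dots,w_{2L})$ with
\[
w_{2j}:=y_j,\qquad w_{2j-1}:=s_{j-1,j}(\theta_j-\theta_{j-1}).
\]
We set $w_{-1}=w_{2L+1}=0$, and denote the Euclidean norm by $\|\cdot\|$. By \eqref{eqs},
\begin{equation}\label{weq}
w'=F(w)+E(w)+g^-+g^+,
\end{equation}
where
\[
F(w)_{2j}=\sin w_{2j+1}-\sin w_{2j-1},\qquad F(w)_{2j-1}=s_{j-1,j}(w_{2j}-w_{2j-2}).
\]
The vector $g^-$ comes from $G_{k-1}$ and is supported in the indices $m\le7$. The vector $g^+$ comes from $G_k$ and is supported in $m\ge2L-7$. The term $E$ collects the rest. Both $r_{ij}$ and $I_j^\sigma/A^2$ equal $1+O(A^{-2}+A^{-1}\|w\|)$, and their derivatives in $y$ are $O(A^{-1})$. At $w=0$ they equal $1$ away from the ends of the block. Hence
\begin{equation}\label{E}
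\|E(0)\|\le CA^{-3},\qquad\Big|\frac{\partial E_m}{\partial w_{m'}}\Big|\le C\big(A^{-2}+A^{-1}\|w\|\big),\qquad\frac{\partial E_m}{\partial w_{m'}}=0\ \textrm{ if } |m-m'|>3 .
\end{equation}

The linear part of $F$ is
\[
\cL=SD,\qquad(Dw)_m=w_{m+1}-w_{m-1},\qquad S={\rm diag}(1,-1,1,1,\dots).
\]
The Jacobian of $F-\cL$ is tridiagonal, with entries $O(\|w\|^2)$. We also allow $L=\infty$, in which case $F$ and $\cL$ act on $\ell^2$. Let
\[
\lambda:=\big(1+2^{-1/2}\big)^{1/2},\qquad q:=\big(1-2^{-1/2}\big)^{1/2},\qquad|w|_*:=\Big(\sum_mq^{2m}w_m^2\Big)^{1/2}.
\]
These numbers satisfy $\lambda=q^{-1}-q$ and $q=\lambda-\lambda^{-1}$.

\begin{lemma}\label{l-lin}
For $L$ large or $L=\infty$ there are a number $\lambda_L$, a vector $v=v^L$ and a linear functional $c$ such that $\cL v=\lambda_Lv$, $c\circ\cL=\lambda_Lc$ and $c(v)=1$. We have $|\lambda_L-\lambda|\le Ce^{-L}$, $v^L\to v^\infty$ in $\ell^2$ as $L\to\infty$, and $v_0^\infty>0$. For $0\le\tau<L^3$,
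\begin{equation}\label{lin1}
|c(e_m)|\le Cq^m,\qquad\big\|e^{\tau\cL}(w-c(w)v)\big\|\le C\|w\|,\qquad\|e^{\tau\cL}w\|\le Ce^{\lambda\tau}\|w\| .
\end{equation}
If $L$ is finite, then also
\begin{equation}\label{lin2}
|c(e_{2L-1})|\ge C^{-1}q^{2L},\qquad|c(w)|\le C\sqrt L\,|w|_*,\qquad|e^{\tau\cL}w|_*\le C\sqrt L\,e^{\lambda\tau}|w|_* .
\end{equation}
\end{lemma}

\begin{pf}
For $z$ near $q$ put $\lambda(z)=z^{-1}-z$ and
\[
v_m=(-z)^{m-1}-z^{4L-m+1}\quad(m\ge1),\qquad v_0=v_1/\lambda(z).
\]
Then $v_{2L+1}=0$, and all rows of $\cL v=\lambda(z)v$ hold except possibly row $1$. That row is the condition
\[
\big(\lambda(z)-\lambda(z)^{-1}\big)(1-z^{4L})=z+z^{4L-1}.
\]
For $L=\infty$ it has the simple root $z=q$. For large $L$ it therefore has a root $z=q+O(e^{-L})$, which defines $v^L$ and $\lambda_L$. In particular $|v_m|\le Cq^m$ and $|v_{2L-1}|\ge C^{-1}q^{2L}$.

Since $D$ is skew-symmetric, the flow of $\cL$ preserves the form $[w,\tilde w]:=Sw\cdot\tilde w$. The vector $\check v_m:=(-1)^mv_m$ satisfies $\cL\check v=-\lambda_L\check v$. It follows that $[v,v]=[\check v,\check v]=0$. As $L\to\infty$, $[\check v,v]$ tends to $\lambda^{-2}+1+q^2/(1+q^2)>0$. We set $c(w):=[\check v,w]/[\check v,v]$. All the assertions about $c$ follow, the bound by $|w|_*$ being the Cauchy--Schwarz inequality.

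The kernel of $c$ is the direct sum, with uniformly bounded projections, of $\R\check v$ and the invariant space $\mathcal V=\{w:[v,w]=[\check v,w]=0\}$. For $w\in\mathcal V$, the relation $[v-\check v,w]=0$ reads $v_1w_1=v_3w_3+v_5w_5+\cdots$. Since
\[
(v_3^2+v_5^2+\cdots)/v_1^2\to q^4/(1-q^4)<1/4,
\]
we get $w_1^2\le\frac14\|w\|^2$. So $\frac12\|w\|^2\le[w,w]\le\|w\|^2$ on $\mathcal V$, and the flow is bounded there. This proves \eqref{lin1}, because $e^{\lambda_L\tau}\le Ce^{\lambda\tau}$ for $\tau<L^3$.

For the last estimate let $f=e^{\tau D}w$. Then
\[
\frac d{d\tau}|f|_*^2=2(q^{-1}-q)\sum_m(q^mf_m)(q^{m+1}f_{m+1})\le2\lambda|f|_*^2,
\]
so $|f|_*\le e^{\lambda\tau}|w|_*$. The difference $\zeta=e^{\tau\cL}w-f$ solves $\zeta'=\cL\zeta-2(f_2-f_0)e_1$ with $\zeta(0)=0$. By Duhamel's formula and \eqref{lin1}, $\|\zeta-c(\zeta)v\|\le Ce^{\lambda\tau}|w|_*$. Finally,
\[
|c(\zeta)|=|e^{\lambda_L\tau}c(w)-c(f)|\le C\sqrt L\,e^{\lambda\tau}|w|_* .
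\]
\end{pf}

\begin{lemma}\label{l-W}
For $L=\infty$, the equation $W'=F(W)$ has a solution $W:\R\to\ell^2$ with
\begin{equation}\label{W}
\|W(s)-e^{\lambda s}v^\infty\|\le Ce^{3\lambda s}\quad\textrm{for } s\le0 .
\end{equation}
The function $M(z):=\int_\R e^{-zs}W_0(s)\,ds$ is analytic on $(0,\lambda)$ and not identically zero.
\end{lemma}

\begin{pf}
By \eqref{lin1}, and since $F-\cL$ vanishes to third order, the map
\[
W\mapsto e^{\lambda s}v^\infty+\int_{-\infty}^se^{(s-s')\cL}(F-\cL)(W(s'))\,ds'
\]
is a contraction of the ball $\sup_{s\le s_0}e^{-\lambda s}\|W(s)\|\le2\|v^\infty\|$, provided $-s_0$ is large. Its fixed point extends to a solution on $\R$, because $F$ is globally Lipschitz, and it satisfies \eqref{W}. Since $|W_0'|\le1$, the integral $M(z)$ converges for $0<{\rm Re}\,z<\lambda$. By \eqref{W}, $M(z)=v_0^\infty/(\lambda-z)+O(1)$ as $z\uparrow\lambda$.
\end{pf}

Since $F$ is odd, $-W$ is a solution too. These two orbits describe the fall of the inverted bond.

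\subsection{The two solutions}

We first construct a solution in which no block falls.

\begin{lemma}\label{l-ref}
There is a solution $(\bar\theta,\bar y)$ on $[0,T]$ such that, in every block, $\bar\theta_0(0)=0$ and $\|\bar w\|\le A^{-1}$ at all times.
\end{lemma}

\begin{pf}
Take as unknowns, for all blocks, continuous functions $\theta_0$ and $w$ with $\|w\|\le A^{-1}$. They form a closed convex set, and they determine all the variables $(\theta,y)$. By (G1) and \eqref{E}, the function $f=(F-\cL)(w)+E(w)+g^-+g^+$ satisfies $\|f\|\le CA^{-3}$.

Define a new $\theta_0$ by integrating its equation in \eqref{eqs} from the value $0$. Define a new $w$ as
\[
\int_0^\tau e^{(\tau-s)\cL}\big(f-c(f)v\big)\,ds-v\int_\tau^{\omega T}e^{\lambda_L(\tau-s)}c(f)\,ds .
\]
By \eqref{LA} we have $\omega T<L^3$. So \eqref{lin1} bounds the new $w$ by $C(1+\omega T)A^{-3}\le A^{-1}$. The map just defined is continuous, and its image is bounded and equicontinuous. Schauder's theorem gives a fixed point, which solves \eqref{eqs}.
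\end{pf}

For $\alpha\in[0,1]$, consider the solution with the same initial values of $\theta_0$ and $w$ in all blocks, except that in the last block
\begin{equation}\label{kick}
w(0)=\bar w(0)+\alpha A_N^{-1}v^{L_N}.
\end{equation}
It exists on $[0,T]$ by \eqref{T}. Until Subsection \ref{last} we take $\alpha=1$, and denote this solution by $(\theta,y)$. We put
\[
\xi^k:=w-\bar w\ \textrm{ in } B_k,\qquad X_n:=|\theta_n-\bar\theta_n|+|y_n-\bar y_n| ,
\]
where $\xi^k$ is regarded as a function of the time of $B_k$. We write $\delta g^\pm$ for the difference of the values of $g^\pm$ along the two solutions.

The blocks that precede $B_k$ evolve more slowly than $B_k$. For this reason their reaction on it is small.

\begin{lemma}\label{l-back}
There are $\rho_0\ge4$ and $C_0$, depending only on $\sigma$, with the following property. Let $\rho\ge\rho_0$ and $\gamma\in\{\lambda/2,\lambda\}$, and use the time of $B_k$. Suppose that $\max_{m\le8}|\xi^k_m|\le Qe^{\gamma\tau}$ on $[0,\bar\tau]$. Then, on this interval, $X_n\le C_0Qe^{\gamma\tau}$ at the first four sites of $B_k$, and
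\[
\|\delta g^-\|\le CA^{-4}Qe^{\gamma\tau}.
\]
\end{lemma}

\begin{pf}
Let $U$ be the maximum of $X_n$ over $B_1\cup\dots\cup B_{k-1}$, plus the maximum of $|\theta_n-\bar\theta_n|$ over the first four sites of $B_k$. Then $U(0)\le3Q$; in fact $U(0)=0$ unless $k=N$. In the time of $B_k$, the equations of the preceding blocks have Lipschitz constant at most $C_\sigma/\rho$. Apart from $g^\theta_j$, the equations for the four angles involve only $w_0,\dots,w_8$. By (G1),
\[
U(\tau)\le3Q+\int_0^\tau\Big[\Big(\frac{C_\sigma}\rho+CA^{-4}\Big)U(s)+C_\sigma Qe^{\gamma s}\Big]ds .
\]
For $\rho\ge\rho_0$ and $A_1$ large, the coefficient of $U$ is at most $\lambda/4$. Gronwall's lemma gives $U\le C_\sigma Qe^{\gamma\tau}$. Both assertions follow, the second by (G1).
\end{pf}

\noindent{\bf Choice of the constants.} By \eqref{beta} and Lemma \ref{l-W}, we can fix $\rho\ge\rho_0$ such that
\begin{equation}\label{rho}
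\beta\ne0,\qquad M(\lambda/\rho)\ne0 .
\end{equation}
Put $K_0:=\sup_{s\le0}e^{-\lambda s}\|W(s)\|$. Fix $K\ge C_0(K_0+1)$ so large that $|y_j'|\le K/2$ in \eqref{eqs}.

Next, choose $R$ large and then $\delta>0$ small, with $\max_{|s|\le R}|W_0(s)|\ge2\delta$, so that the following holds. Suppose that $f$ is continuous on an interval $\mathcal I\supset[-R,R]$, and that
\[
|f(s)|\le Ke^{\lambda s/2}\ \ (s\le0),\qquad|f(s)|\le K(1+s)\ \ (s\ge0),\qquad|f(s)-W_0(s)|\le\delta\ \ (|s|\le R).
\]
Then
\begin{equation}\label{mel}
\Big|\int_{\mathcal I}e^{-\lambda s/\rho}f(s)\,ds\Big|\ge\frac12\,|M(\lambda/\rho)| .
\end{equation}
This choice is possible because $0<\lambda/\rho<\lambda/2$. The constants $K,R,\delta$ do not depend on $A_1$.

\begin{proposition}\label{prop-casc}
If $A_1$ is large enough, then for every $N$ and every $k\le N$ there are a sign $\varsigma_k$ and a time $\tau_k\ge R$ such that, in the time of $B_k$:
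\begin{itemize}
\item[(a)] $X_n(\tau)\le Ke^{\lambda(\tau-\tau_k)/2}$ for $0\le\tau\le\tau_k$, at the first four sites of $B_k$;
\item[(b)] $|\xi^k_0(\tau_k+s)-\varsigma_kW_0(s)|\le\delta$ for $|s|\le R$;
\item[(c)] $(\tau_k+R)/\omega_k\le\sum_{j=k}^NL_j/\omega_j$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{prop-casc}}

We use downward induction on $k$, and write $\xi=\xi^k$. In Steps 1 and 2 we assume that $k<N$ and that the statement holds for $k+1$. Step 3 completes the induction step, and also proves the initial case $k=N$. All times below are at most $\omega T\le CA$. By \eqref{LA}, Lemma \ref{l-lin} applies to them, and $e^{(\lambda_L-\lambda)\tau}=1+o(1)$.

\medskip

\noindent{\it Step 1. The incoming signal.} Set
\[
\tau_*:=\tau_{k+1}/\rho,\qquad Y(\tau):=\xi_0^{k+1}(\rho\tau),\qquad
\pi(\tau):=\begin{cases}e^{2\lambda(\tau-\tau_*)}&\textrm{if }\tau\le\tau_*,\\(1+\tau-\tau_*)^2&\textrm{if }\tau\ge\tau_*.\end{cases}
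\]
By (c) for $k+1$, we have $\tau_*+L\le\omega T$.

Consider the first four sites of $B_{k+1}$, in the time of that block. Up to $\tau_{k+1}$ they satisfy (a). At time $\tau_{k+1}+s$, $s\ge0$, equations \eqref{eqs} give $|y_n-\bar y_n|\le K(1+s)$, and then $|\theta_n-\bar\theta_n|\le C(1+s)^2$. We now return to the time of $B_k$. Since $\rho\ge4$, we obtain $X_n\le C\pi$ at these sites, and $|Y|+Y^2\le C\pi$. By (b) and \eqref{mel},
\begin{equation}\label{mel2}
\Big|\int_0^\tau e^{-\lambda(s-\tau_*)}Y(s)\,ds\Big|\ge\frac{|M(\lambda/\rho)|}{2\rho}\quad\textrm{for } \tau\ge\tau_*+R .
\end{equation}

Let $\Xi(\tau):=\sup_{s\le\tau}\max_{m\ge2L-8}|\xi_m(s)|$. Let $\Theta$ be the maximum of $|\theta_j-\bar\theta_j|$ over the last four sites of $B_k$. By \eqref{eqs} and (G1),
\[
\Theta(\tau)\le C\int_0^\tau\big(\Xi+A^{-4}\pi+A^{-4}\Theta\big)\,ds .
\]
Since $\Xi$ and $\pi$ are nondecreasing, Gronwall's lemma gives $\Theta\le CA(\Xi+A^{-4}\pi)$. We apply (G1) to the variables of $B_k$, and (G2) to those of $B_{k+1}$. As long as $\|\xi\|$ is bounded by a constant, this yields
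\begin{equation}\label{input}
\big\|\delta g^+-\beta A^{-4}Y\,e_{2L-1}\big\|\le CA^{-5}\pi+CA^{-3}\Xi .
\end{equation}

\medskip

\noindent{\it Step 2. The signal crosses the block.} Put
\[
a(\tau):=A^{-4}q^{2L}e^{\lambda(\tau-\tau_*)},
\]
and define $\hat\tau$ by $a(\hat\tau)=A^{-1}$. Since $\log A=o(L)$,
\begin{equation}\label{tauhat}
\hat\tau-\tau_*=(\kappa+o(1))L,\qquad\kappa:=\frac{2\log(1/q)}{q^{-1}-q}\in(0,1).
\end{equation}
We claim that
\begin{equation}\label{phase1}
\|\xi\|\le CA^{-1}\quad\textrm{and}\quad|\xi|_*\le C\sqrt L\,a\qquad\textrm{on }[0,\hat\tau],
\end{equation}
and that
\begin{equation}\label{exit}
\|\xi(\hat\tau)-\eta A^{-1}v\|=o(A^{-1})\quad\textrm{for some }\eta\textrm{ with } C^{-1}\le|\eta|\le C .
\end{equation}

Let $\Lambda\ge1$ be a constant to be fixed. We write $C_\Lambda$ for constants that also depend on it. Recall that $\xi(0)=0$. Let $[0,\bar\tau]$ be the largest subinterval of $[0,\hat\tau]$ on which $\|\xi\|\le\Lambda A^{-1}$, and let $Q:=\sup_{[0,\bar\tau]}|\xi|_*/a$. By \eqref{weq}, \eqref{E} and Lemma \ref{l-ref}, on this interval
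\[
\xi'=\cL\xi+\mathcal B(\tau)\xi+\delta g^-+\delta g^+,
\]
where $\mathcal B$ is a band matrix of fixed width with entries bounded by $C_\Lambda A^{-2}$. Such a matrix has norm at most $C_\Lambda A^{-2}$ for both $\|\cdot\|$ and $|\cdot|_*$.

Lemma \ref{l-back} with $\gamma=\lambda$ gives $\|\delta g^-\|\le CA^{-4}Qa$. Moreover, $\delta g^+$ is supported in $m\ge2L-7$, and $q^{2L}\Xi\le Qa$. By \eqref{input} we can therefore write
\[
\xi'=\cL\xi+\beta A^{-4}Y\,e_{2L-1}+r,
\]
where
\begin{equation}\label{r}
|r|_*\le C_\Lambda A^{-2}Qa+CA^{-5}q^{2L}\pi,\qquad\|r\|\le C_\Lambda A^{-3}+CA^{-4}Qa+CA^{-5}\pi .
\end{equation}

Note that $\int_\R e^{-\lambda(s-\tau_*)}\pi(s)\,ds\le C$ and $\bar\tau\le CA$. Duhamel's formula and \eqref{lin2} give
\[
Q\le C\sqrt L\,\big(1+C_\Lambda A^{-1}Q\big).
\]
Since $\sqrt L/A=o(1)$, it follows that $Q\le C\sqrt L$.

Next we apply the functional $c$ to the equation. By \eqref{lin2} and \eqref{r}, the contribution of $r$ to $c(\xi)/a$ is at most
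\[
C\sqrt L\,\big(C_\Lambda A^{-1}Q+A^{-1}\big)\le C_\Lambda L/A=o(1).
\]
Hence
\begin{equation}\label{cxi}
\frac{c(\xi(\tau))}{a(\tau)}=\beta\,\frac{c(e_{2L-1})}{q^{2L}}\int_0^\tau e^{-\lambda(s-\tau_*)}Y(s)\,ds+o(1).
\end{equation}
In particular $|c(\xi)|\le Ca\le CA^{-1}$.

For the remaining component we use \eqref{lin1}, the second bound in \eqref{r}, and $\int_0^{\hat\tau}\pi\le CL^3$. We find
\begin{equation}\label{perp}
\|\xi-c(\xi)v\|\le C_\Lambda A^{-2}+CA^{-4}L^3=o(A^{-1}).
\end{equation}
Thus, for $A_1$ large, $\|\xi\|\le CA^{-1}$ on $[0,\bar\tau]$, with $C$ independent of $\Lambda$. We fix $\Lambda$ larger than this constant. Then $\bar\tau=\hat\tau$, and \eqref{phase1} is proved.

Finally, \eqref{exit} follows from \eqref{cxi} and \eqref{perp}, with $\eta=A\,c(\xi(\hat\tau))$. The lower bound on $|\eta|$ comes from \eqref{lin2}, \eqref{rho} and \eqref{mel2}.

\medskip

\noindent{\it Step 3. The block falls.} If $k=N$, set $\hat\tau=\tau_*=0$ and $\eta=1$. Then \eqref{exit} holds by \eqref{kick}, and $\delta g^+=0$.

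In both cases let $\varsigma_k$ be the sign of $\eta$, and define $\tau_k$ and $b$ by
\[
b(\tau):=e^{\lambda(\tau-\tau_k)},\qquad b(\hat\tau)=|\eta|A^{-1}.
\]
Then $\tau_k-\hat\tau=\lambda^{-1}\log A+O(1)$. So $\tau_k\ge R$ and, using \eqref{tauhat} if $k<N$, $\tau_k+R\le\tau_*+L$. This proves (c). For $k<N$ we have $b=|\eta|a$. Hence \eqref{phase1} gives the following bounds, which are trivial for $k=N$:
\begin{equation}\label{early}
\|\xi\|\le CA^{-1},\qquad\max_{m\le8}|\xi_m|\le C\sqrt L\,b\qquad\textrm{on }[0,\hat\tau].
\end{equation}

On $[\hat\tau,\tau_k+R]$ put
\[
\zeta(\tau):=\xi(\tau)-\varsigma_kW^L(\tau-\tau_k),\qquad W^L:=(W_0,\dots,W_{2L}).
\]
By \eqref{W} and \eqref{exit}, $\|\zeta(\hat\tau)\|=o(b(\hat\tau))$. Consider the largest subinterval starting at $\hat\tau$ on which $\|\zeta\|\le b$. There $\|\xi\|\le Cb\le C$ and $b\ge C^{-1}A^{-1}$. We estimate the errors in the equation for $\zeta$ one by one.
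\begin{itemize}
\item Since $\|\bar w\|\le A^{-1}$, the vector $F(\bar w+\xi)-F(\bar w)-F(\xi)$ has norm at most $CA^{-1}b$. By \eqref{E}, so does $E(\bar w+\xi)-E(\bar w)$.
\item By \eqref{early} and Lemma \ref{l-back}, $\|\delta g^-\|\le CA^{-4}\sqrt L\,b\le CA^{-1}b$.
\item By \eqref{input} and \eqref{early}, $\|\delta g^+\|\le CA^{-4}L^2+CA^{-3}b\le CA^{-1}b$.
\item The truncated orbit satisfies $(W^L)'=F(W^L)+(\sin W_{2L+1})\,e_{2L}$.
\end{itemize}
Since $F$ is odd and the Jacobian of $F-\cL$ is $O(\|w\|^2)$, we obtain
\[
\|\zeta'-\cL\zeta\|\le Cb^2\|\zeta\|+CA^{-1}b+|W_{2L+1}(\tau-\tau_k)| .
\]
The interval has length $O(\log A)$, and
\[
\int_{\hat\tau-\tau_k}^Re^{-\lambda s}|W_{2L+1}(s)|\,ds\le Cq^{2L}\log A+\int_{-\infty}^R\big|e^{-\lambda s}W_{2L+1}(s)-v^\infty_{2L+1}\big|\,ds=o(1),
\]
by \eqref{W} and dominated convergence. Duhamel's formula and \eqref{lin1} now give
\[
\frac{\|\zeta(\tau)\|}{b(\tau)}\le o(1)+C\int_{\hat\tau}^\tau b(s)^2\,\frac{\|\zeta(s)\|}{b(s)}\,ds .
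\]
The integral of $b^2$ up to $\tau_k+R$ is at most $C$. By Gronwall's lemma $\|\zeta\|=o(b)$, so the subinterval is all of $[\hat\tau,\tau_k+R]$. Since $\hat\tau\le\tau_k-R$, this proves (b).

It remains to prove (a). On $[\hat\tau,\tau_k]$ we have $\|\xi\|\le(K_0+1)b\le(K_0+1)b^{1/2}$. On $[0,\hat\tau]$, the geometric mean of the two bounds in \eqref{early} gives
\[
\max_{m\le8}|\xi_m|\le CA^{-1/2}L^{1/4}\,b^{1/2}\le b^{1/2}.
\]
Lemma \ref{l-back} with $\gamma=\lambda/2$ yields (a), since $K\ge C_0(K_0+1)$.

The constants $K,R,\delta$ have been reproduced without loss, and all the conditions imposed on $A_1$ are independent of $k$ and $N$. The induction is complete. \hfill$\square$

\subsection{Proof of Theorem \ref{teo2}}\label{last}

Fix $A_1$ as in Proposition \ref{prop-casc}, and let $N\to\infty$. Consider the solutions with data \eqref{kick}, for all $N$ and all $\alpha\in[0,1]$. By \eqref{T}, at each fixed site the functions $\theta_n,y_n$ are bounded and Lipschitz on $[0,T]$, uniformly in $N$ and $\alpha$. So every sequence of them with $N\to\infty$ has a subsequence that converges uniformly at each site.

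The maps $\Phi_k$ are local, continuous and independent of $N$. They therefore turn each limit into a solution $u$ of \eqref{halfline}, with
\[
|u_n(t)|^\sigma\le2A_k\quad\textrm{for } n\in B_k,\ t\in[0,T].
\]
By \eqref{growth}, and since $B_1$ is finite, the corresponding solution of \eqref{dnls} belongs to $\cK_h$. Since the $\Phi_k$ are injective, two limits whose variables $y$ differ at some time give solutions that differ at that time.

By parts (b) and (c) of Proposition \ref{prop-casc}, and by the choice of $\delta$, for each $k\le N$ there is a time
\[
t_k^N\le\varepsilon_k:=\sum_{j\ge k}L_j/\omega_j
\]
at which the solutions with $\alpha=1$ and $\alpha=0$ satisfy $|y-\bar y|\ge\delta$ at the first site of $B_k$. Fix a subsequence along which both solutions converge, and $t_k^N\to t_k$ for every $k$. The two limits have the same datum, because \eqref{kick} changes only the block $B_N$. They differ at each time $t_k$. Since $t_k\le\varepsilon_k\to0$, they are distinct on every interval $[0,\varepsilon]$.

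Now let $\delta'\in[0,\delta]$. By continuous dependence in the finite chain, for each $N$ there is $\alpha\in[0,1]$ such that $|y-\bar y|=\delta'$ at the first site of $B_1$ at time $t_1^N$. Along a further subsequence we obtain a solution with the same datum as before, for which $|y-\bar y|=\delta'$ at that site at time $t_1$. Different values of $\delta'$ give different solutions.

Finally, a solution on the finite chain extends, by odd reflection at both ends, to a periodic solution on $\Z$. Hence all the solutions we have constructed are pointwise limits of spatially periodic solutions. \hfill$\square$

\end{document}
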